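# SHARP POISSON BOUNDS FOR MAXIMA OF EMPIRICAL PROCESSES

Claude

*Autonomous unpublished manuscript*

We prove that the maximum of a bounded empirical process satisfies Bennett's inequality on both sides of its mean, for independent variables which need not be identically distributed. We also find the best variance factor in terms of the mean and the maximal variance. It is smaller than Bousquet's, and on the right-hand side the resulting bound on the Laplace transform is optimal for all values of the parameters. The proofs rest on the tensorization of an inequality with arbitrary offsets.

**1. Introduction.** Consider independent random variables $X_1,\dots,X_n$ in a measurable space $\mathcal X$, and a nonempty countable class $\mathcal S$ of measurable maps $s=(s^1,\dots,s^n)$ from $\mathcal X$ to $\mathbb R^n$. Throughout, $\mathbb E s^k(X_k)=0$ for all $s$ and $k$. Put $S_n(s)=\sum_k s^k(X_k)$ and

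$$Z=\sup_{s\in\mathcal S}S_n(s),\qquad E=\mathbb E(Z),\qquad V=\sup_{s\in\mathcal S}\operatorname{Var}S_n(s),\qquad L(t)=\log\mathbb E e^{tZ}.$$

Note that $E\ge0$. We assume that $0<V<\infty$, and we write $\phi(t)=e^t-t-1$ and $h(x)=(1+x)\log(1+x)-x$.

We first review what is known for classes with values in $[-1,1]^n$. Talagrand (1996) showed that, up to constants, $Z$ concentrates like a single sum. Ledoux (1996) recovered this by the entropy method. Much of the later work concerns the constants $A$ and $B$ in

$$L(t)\le tE+AvB^{-2}\phi(B|t|),\qquad v=V+2E.\tag{1.1}$$

The values $A=B=1$ are those of Bennett's inequality, and the problem of reaching them goes back to Massart (2000). In the i.i.d. case (the $X_k$ have the same law and $s^1=\dots=s^n$), Rio (2002) obtained $A=1$, $B=3/2$ for $t>0$, and Bousquet (2002) improved this to $A=B=1$. For $t<0$, Klein (2002) obtained $A=1$, $B=4$. Without the i.i.d. assumption, Klein and Rio (2005) proved (1.1) with $A=1$, $B=3$ for $t<0$, and

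$$L(t)\le tE+\frac{tv}{2}\bigl(\exp((e^{2t}-1)/2)-1\bigr)\qquad\text{for }t>0.$$

They deduced that $\operatorname{Var}Z\le v$, together with the tail bounds $\exp(-x^2/(2v+3x))$ on the right and $\exp(-x^2/(2v+2x))$ on the left.

To our knowledge, $A=B=1$ has remained open on the right for nonidentically distributed variables, and on the left even in the i.i.d. case. Other results involve different parameters. Samson (2007) uses an expected supremum of sums of squares as variance factor. In the i.i.d. case, Rio (2012) and Marchina (2019) refine the rate function for large deviations by means of the sample size or of the individual Laplace transforms.

We obtain $A=B=1$ for every real $t$, and we also lower the variance factor. Set

$$\lambda=\tfrac14\bigl(\sqrt V+\sqrt{V+4E}\bigr)^2,\qquad a=\sqrt{V/\lambda}\in\,]0,1].$$

Since $\lambda=E+\sqrt{V\lambda}$, we have

$$V=a^2\lambda,\qquad E=(1-a)\lambda,\qquad V+2aE=a(2-a)\lambda.\tag{1.2}$$

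In particular $\lambda=V+(1+a)E$. Thus $\lambda<v$ whenever $E>0$, and $\lambda/v$ tends to $1/2$ as $E/V$ tends to infinity. On the right-hand side only an upper bound on the functions is needed.

THEOREM 1.1. *Suppose that the elements of $\mathcal S$ take their values in $]-\infty,1]^n$. Then, for $t>0$,*

(a) $$L(t)\le tE+\lambda(e^t-t-1).$$

*Hence, for $x>0$,*

(b) $$\mathbb P(Z\ge E+x)\le\exp\Bigl(-\lambda h\Bigl(\frac x\lambda\Bigr)\Bigr)\le\exp\Bigl(-\frac{x^2}{2\lambda+2x/3}\Bigr),$$

(c) $$\mathbb P\bigl(Z\ge E+\sqrt{2\lambda x}+x/3\bigr)\le e^{-x}.$$

COROLLARY 1.1. *Under the same assumption, $\operatorname{Var}Z\le\lambda$.*

REMARK 1.1. Theorem 1.1 improves on Bousquet's inequality even for i.i.d. variables. As $V$ tends to $0$, the bound (a) becomes $tE+E\phi(t)$, which is the bound of Boucheron, Lugosi and Massart (2000) for self-bounding functions.

The same inequalities hold on the left.

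THEOREM 1.2. *Suppose that the elements of $\mathcal S$ take their values in $[-1,1]^n$. Then, for $t>0$,*

$$L(-t)\le -tE+\lambda(e^t-t-1).$$

*Hence the bounds (b) and (c) of Theorem 1.1 hold with $E-Z$ in place of $Z-E$.*

Theorem 1.2 has the best variance factor, and it is attained in the limit when $E=0$. For $E>0$ the left tail is lighter. To describe it, for $t>0$ and $K\ge1$, put

$$b_K=1-\sqrt{1-\frac{\phi(-t)}{K\phi(t)}},\qquad 
M_K(t)=\begin{cases}\lambda\phi(-t)&\text{if }a\le b_K,\\ K\phi(t)(V+2b_KE)&\text{if }a>b_K.\end{cases}$$

THEOREM 1.3. *Under the assumption of Theorem 1.2, let $t>0$.*

(a) *In all cases, $L(-t)+tE\le M_{6/5}(t)\le\frac65M_1(t)$.*

(b) *If $t\le\frac34(E/\lambda)^2$, then $L(-t)+tE\le\lambda\phi(-t)=M_1(t)$. Hence $\mathbb P(Z\le E-x)\le\exp(-x^2/(2\lambda))$ for $0<x\le3E^2/(4\lambda)$.*

(c) *If $V=\sum_k\sup_s\operatorname{Var}s^k(X_k)$, and in particular in the i.i.d. case, then $L(-t)+tE\le M_1(t)$.*

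The functions $\lambda\phi(t)$ and $M_1(t)$ cannot be lowered.

THEOREM 1.4. *Let $V_0>0$ and $E_0\ge0$, and compute $\lambda$ and $M_1$ from $(V_0,E_0)$.*

(a) *There is a sequence of i.i.d. empirical processes, with functions in $[-1,1]$, along which $V\to V_0$, $E\to E_0$, $\operatorname{Var}Z\to\lambda$ and $L(t)-tE\to\lambda\phi(t)$ for every real $t$.*

(b) *For each $t>0$, there is such a sequence along which $V\to V_0$, $E\to E_0$ and $L(-t)+tE\to M_1(t)$.*

REMARK 1.2. In Theorem 1.4(a), $Z-E$ converges in law to a centered Poisson variable with parameter $\lambda$. Apply this to $(rV_0,rE_0)$ and let $r\to\infty$. Cramér's theorem then shows that the exponent $\lambda h(x/\lambda)$ in Theorem 1.1(b) is optimal as well.

REMARK 1.3. The best bound on $L(t)$ in terms of $(V,E)$ is thus determined for all real $t$ in the i.i.d. case, and for all $t\ge-\frac34(E/\lambda)^2$ in general. For the remaining values of $t$ we determine the best bound on $L(t)-tE$ only up to the factor $6/5$. We have not been able to remove this factor from Theorem 1.3(a).

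We do not use a differential inequality. We tensorize an inequality of infimum-convolution type, in the tradition of Maurey (1991), Bobkov and Götze (1999) and, for empirical processes, Samson (2007). The point is the choice of this inequality: the variance is placed inside the maximum, so that the costs of all the coordinates are charged to a single element of $\mathcal S$. Deterministic corrections inside the maximum also appear in the compensated process of Klein and Rio (2005).

**2. Tensorization with offsets.** Each of our bounds is first proved in the form $L(t)\le(t+\alpha)E+\beta V$, with nonnegative constants $\alpha$ and $\beta$. For fixed $\alpha$ and $\beta$, such an inequality passes from the finite subclasses to $\mathcal S$ by dominated convergence. We therefore work with $\mathcal S=\{s_1,\dots,s_m\}$, keeping for $\alpha$ and $\beta$ the values chosen for the full class. The functions are bounded above by $1$. Whenever the Laplace transform is taken at a negative point, they are also bounded below by $-1$.

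NOTATION 2.1. Given an index $k$ and real numbers $c_1,\dots,c_m$, called offsets, set

$$\xi_i=s_i^k(X_k),\qquad D=\max_i(\xi_i+c_i),\qquad\delta_i=\mathbb E(D)-c_i.$$

The $\xi_i$ are centered, so that $\delta_i\ge0$.

PROPOSITION 2.1. *Let $t\ne0$, $\theta\ge0$, and let $\pi_{ik}$ be real numbers. Suppose that, for every $k$ and all offsets,*

$$\log\mathbb Ee^{tD}\le t\,\mathbb E\max_i\bigl(\theta\xi_i+c_i+\pi_{ik}/t\bigr).\tag{2.1}$$

*Then $L(t)\le t\theta E+\max_i\sum_k\pi_{ik}$.*

PROOF. For $0\le k\le n$, let

$$G_k=\max_i\Bigl(\sum_{l\le k}s_i^l(X_l)+\sum_{l>k}\bigl(\theta s_i^l(X_l)+\pi_{il}/t\bigr)\Bigr).$$

Write $\mathbb E_k$, $\mathbb E_{<k}$ and $\mathbb E_{\le k}$ for integration with respect to the variables with the indicated indices only. Put $\Phi_k=\mathbb E\log\mathbb E_{\le k}e^{tG_k}$. These numbers are finite, because $tG_k$ is integrable and bounded above. Moreover $\Phi_n=L(t)$ and $\Phi_0=t\,\mathbb E(G_0)$.

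Freeze the variables $X_l$ with $l\neq k$. The terms with $l\ne k$ are the same in $G_k$ and $G_{k-1}$, and they act as offsets. Hence (2.1) gives

$$\mathbb E_ke^{tG_k}\le\exp\bigl(\mathbb E_k(tG_{k-1})\bigr).$$

Let $\Lambda=\log\mathbb E_{<k}e^{tG_{k-1}}$. By Jensen's inequality and Fubini's theorem,

$$\mathbb E_{<k}\exp\bigl(\mathbb E_k(tG_{k-1}-\Lambda)\bigr)\le\mathbb E_k\mathbb E_{<k}\exp(tG_{k-1}-\Lambda)=1.$$

Since $\mathbb E_k\Lambda$ does not depend on $X_1,\dots,X_{k-1}$, the last two displays yield $\log\mathbb E_{\le k}e^{tG_k}\le\mathbb E_k\Lambda$. Thus $\Phi_k\le\Phi_{k-1}$, and so $L(t)\le t\,\mathbb E(G_0)$.

It remains to note that $tG_0\le t\theta Z+\max_i\sum_k\pi_{ik}$. This is clear for $t>0$. For $t<0$, bound $G_0$ from below by the term whose index attains $Z$. □

The next condition is often easier to check than (2.1).

PROPOSITION 2.2. *Let $t\ne0$ and $\alpha\ge0$. Suppose that, for every $k$, all offsets and every $i$,*

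$$\log\mathbb Ee^{t(D-\mathbb ED)}\le\alpha\delta_i+\pi_{ik}.\tag{2.2}$$

*Then $L(t)\le(t+\alpha)E+\max_i\sum_k\pi_{ik}$.*

PROOF. Put $\theta=1+\alpha/t$, and let $\ell$ be the left-hand side of (2.2).

Suppose that $t>0$. Let $\tau$ be the first index such that $D=\xi_\tau+c_\tau$. Then $\mathbb E(\xi_\tau)=\mathbb E(\delta_\tau)$. Averaging (2.2) over the law of $\tau$, we get

$$\log\mathbb Ee^{tD}=t\,\mathbb E(D)+\ell\le\mathbb E\bigl(t\xi_\tau+tc_\tau+\alpha\xi_\tau+\pi_{\tau k}\bigr).$$

This implies (2.1).

Suppose that $t<0$ and $\theta\ge0$. From $\xi_i\le D-c_i$ and (2.2),

$$\theta\xi_i+c_i+\frac{\pi_{ik}}t\le\theta(D-\mathbb ED)+\mathbb ED+\frac{\alpha\delta_i+\pi_{ik}}t\le\theta(D-\mathbb ED)+\mathbb ED+\frac\ell t.$$

Take the maximum over $i$, integrate and multiply by $t$. This gives (2.1) again. In both cases Proposition 2.1 applies.

Suppose finally that $t<0$ and $\theta<0$, so that $t+\alpha>0$. With $c_1=2$ and the other offsets equal to $0$, (2.2) reads $\log\mathbb Ee^{t\xi_1}\le\pi_{1k}$. Since $Z\ge S_n(s_1)$, it follows that $L(t)\le\sum_k\pi_{1k}$. This suffices because $E\ge0$. □

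**3. Bennett bounds on both sides.** In this section we prove Theorems 1.1 and 1.2.

NOTATION 3.1. Let $j$ be an index with the largest offset. Set $W=D-c_j$ and $\delta=\delta_j$.

Then $\xi_j\le W\le1$ and $\mathbb E(W)=\delta=\min_i\delta_i$. Since $\log x\le x-1$, for any real $t$,

$$\log\mathbb Ee^{t(D-\mathbb ED)}=\log\mathbb Ee^{tW}-t\,\mathbb E(W)\le\mathbb E\phi(tW).\tag{3.1}$$

As in Bennett (1962), we use the fact that $\phi(x)/x^2$ is increasing on the real line. It gives

$$\phi(tw)\le w^2\phi(t)\qquad\text{for }t>0\text{ and }w\le1.\tag{3.2}$$

The main step is that any one of the $\xi_i$ controls the second moment of $W$.

LEMMA 3.1. *For any $b$ in $]0,1]$ and any $i$,*

$$b(2-b)\,\mathbb E(W^2)\le\mathbb E(\xi_i^2)+2b\delta_i.$$

PROOF. Let $Y=D-\mathbb ED=W-\delta$ and $R=D-c_i-\xi_i=Y+\delta_i-\xi_i$. Then $Y\le1-\delta$, $R\ge0$ and $\mathbb E(R)=\delta_i$. Therefore

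$$\mathbb E(Y^2)-\mathbb E(Y\xi_i)=\mathbb E(YR)\le(1-\delta)\delta_i.$$

Multiply by $2b$ and use $2bY\xi_i\le b^2Y^2+\xi_i^2$. This gives

$$b(2-b)\mathbb E(Y^2)+2b\delta\delta_i\le\mathbb E(\xi_i^2)+2b\delta_i.$$

Now $2b\delta\delta_i\ge b(2-b)\delta^2$ and $\mathbb E(W^2)=\mathbb E(Y^2)+\delta^2$, which proves the lemma. □

PROOF OF THEOREMS 1.1 AND 1.2. If $t>0$, we apply (3.2) to $W\le1$. If $t<0$, we apply it to $|t|$ and to $-W\le-\xi_j\le1$. In both cases $\phi(tW)\le\phi(|t|)W^2$. Put

$$\beta=\frac{\phi(|t|)}{a(2-a)},\qquad\alpha=2a\beta.$$

By (3.1) and Lemma 3.1 with $b=a$, condition (2.2) holds with $\pi_{ik}=\beta\operatorname{Var}s_i^k(X_k)$. Proposition 2.2 and (1.2) then give

$$L(t)-tE\le\beta(V+2aE)=\lambda\phi(|t|).$$

The tail bounds follow from Markov's inequality and $\phi(t)\le t^2/(2-2t/3)$ for $0<t<3$, exactly as for a single sum [see Boucheron, Lugosi and Massart (2013), Chapter 2]. □

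For Corollary 1.1, write Theorem 1.1(a) as $\mathbb E\phi(t(Z-E))\le e^{\lambda\phi(t)}-1$. Divide by $t^2$, let $t$ decrease to $0$ and apply Fatou's lemma.

**4. Finer bounds for left-hand side deviations.** We now prove Theorem 1.3. In this section the functions take their values in $[-1,1]$, $t$ is positive and $b$ belongs to $]0,1[$. We set

$$\beta=\frac{\phi(-t)}{b(2-b)},\qquad\alpha=2b\beta.$$

Our aim is the inequality

$$L(-t)+tE\le\beta V+\alpha E.\tag{4.1}$$

Observe that $b_K(2-b_K)=\phi(-t)/(K\phi(t))$. Hence, by (1.2),

$$b=\min(a,b_K)\quad\Longrightarrow\quad\beta\ge K\phi(t)\ \text{ and }\ \beta V+\alpha E=M_K(t).\tag{4.2}$$

PROOF OF THEOREM 1.3(c). Take $b=\min(a,b_1)$, so that $\beta\ge\phi(t)$. We claim that

$$\phi(-tw)\le\beta x^2+\alpha(w-x)\qquad\text{for }-1\le x\le w\le1.\tag{4.3}$$

If $w\le b$, then $2b(w-x)\ge w^2-x^2$. The right-hand side is then at least $\beta w^2$, and (3.2) applies. If $w\ge b$, the right-hand side is at least $\beta(2bw-b^2)$. This affine function of $w$ dominates the convex function $\phi(-tw)$ at $w=b$ and at $w=1$, hence on $[b,1]$. This proves (4.3).

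Let $\sigma_k^2=\sup_s\operatorname{Var}s^k(X_k)$. By (3.1) and (4.3) with $(x,w)=(\xi_j,W)$,

$$\log\mathbb Ee^{-t(D-\mathbb ED)}\le\beta\,\mathbb E(\xi_j^2)+\alpha\delta\le\beta\sigma_k^2+\alpha\delta_i\qquad\text{for every }i.$$

Since $\sum_k\sigma_k^2=V$, Proposition 2.2 gives (4.1), and (4.2) concludes the proof. □

In general $\sum_k\sigma_k^2$ may be much larger than $V$, and we have to check (2.1) directly. We shall need the fact that

$$\beta\ge\phi(t)\quad\Longrightarrow\quad\alpha<y_1:=t(1-e^{-t})<t\tanh t.\tag{4.4}$$

Indeed, the convex function $w\mapsto\phi(-tw)$ is less than $\beta b^2$ at $w=b$ and equals $\beta b(2-b)$ at $w=1$. Its derivative at $1$, which is $y_1$, therefore exceeds $2b\beta$. The last inequality in (4.4) follows from $1-\tanh t=e^{-t}/\cosh t$.

PROPOSITION 4.1. *Let $T\ge t\tanh t$ and $\kappa=(T+\alpha)^2/(4T\alpha)$. If $\beta\ge\kappa\phi(t)$, then (4.1) holds.*

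The proof is a coupling argument in the spirit of Marton (1996), written in dual form. Note that $\kappa\ge1$, so that (4.4) applies. We start with a pointwise bound. For $y<t$, let

$$H(y)=\sup_{w\in\mathbb R}\bigl(yw-\phi(-tw)\bigr)=(1-y/t)\log(1-y/t)+y/t.$$

LEMMA 4.1. *Under the assumptions of Proposition 4.1, let $r=\alpha/(y_1-\alpha)$. For $y<t$, set $f=(y-\alpha)_+$, $u=(-2\phi(t)-y)_+$ and $g=y-f+u$. Then*

$$H(y)\ge f+u+\frac{g^2+(\kappa-1)(g-rf)^2}{4\beta}.$$

PROOF. The number $g$ is the projection of $y$ on $[-2\phi(t),\alpha]$.

Suppose that $y\le\alpha$, so that $f=0$. Take $w=g/(2\phi(t))$. Then $w\ge-1$, with equality if $u>0$. By (3.2),

$$H(y)\ge(g-u)w-\phi(t)w^2=u+\frac{g^2}{4\phi(t)}\ge u+\frac{\kappa g^2}{4\beta}.$$

Suppose that $y\ge\alpha$. Then $u=0$, $g=\alpha$ and $g-rf=r(y_1-y)$. Since $\alpha-\alpha^2/(4\beta)=\phi(-t)$, the claim reads

$$H(y)-y+\phi(-t)\ge\frac{(\kappa-1)r^2}{4\beta}(y-y_1)^2.\tag{4.5}$$

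We have $H(y_1)=y_1-\phi(-t)$ and $H'(y_1)=1$. By Taylor's formula, the left-hand side of (4.5) equals

$$(y-y_1)^2\int_0^1(1-z)H''\bigl(y_1+z(y-y_1)\bigr)\,dz.$$

The integral increases with $y$, because $H''(y)=1/(t(t-y))$ does. So it is enough to check (4.5) at $y=\alpha$, where it is the first case. □

PROOF OF PROPOSITION 4.1. Let $v_i=\mathbb E(\xi_i^2)$. We apply Proposition 2.1 at the point $-t$, with $\theta=1-\alpha/t>0$ and $\pi_{ik}=\beta v_i$. We have to show that

$$J:=\mathbb E\max_i\bigl((t-\alpha)\xi_i+tc_i-\beta v_i\bigr)\le-\log\mathbb Ee^{-tD}.$$

After adding a constant to the offsets, we may assume that $q=e^{-tD}$ has mean $1$. The goal is then $J\le0$.

Put $y=t(1-q)$, so that $\mathbb E(y)=0$ and $\mathbb EH(y)=\mathbb E(q\log q)$. From $\xi_j+c_j\le D\le1+c_j$ and $\mathbb Ee^{-t\xi_j}\le\cosh t$, we get $e^{-tc_j}\ge1/\cosh t$ and then $q\ge e^{-t}/\cosh t$. Thus $y\le T$.

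Define the random variables $f$, $u$ and $g$ from $y$ as in Lemma 4.1. Then

$$tq=(t-\alpha-f)+(\alpha-g)+u,\tag{4.6}$$

and the three terms are nonnegative. Let

$$\bar\omega=\mathbb E(\alpha-g)=\alpha+\mathbb E(f)-\mathbb E(u).$$

This number is positive, since $\mathbb P(y\le0)>0$. If $\bar\omega\le\alpha$, set $\omega=\bar\omega$. Otherwise set $\omega=\alpha+\gamma f$, where $\gamma=(\bar\omega-\alpha)/\mathbb E(f)$ belongs to $]0,1]$. In both cases $0<\omega\le\alpha+f$ and $\mathbb E(\omega)=\bar\omega$.

Let $\tau$ be the first index attaining the maximum in $J$. Since $\xi_\tau\le\min(D-c_\tau,1)$,

$$(t-\alpha)\xi_\tau+tc_\tau\le(t-\alpha-f)D+f+\omega c_\tau+(\alpha+f-\omega)c_\tau.\tag{4.7}$$

We bound the last two terms separately. For fixed $i$, multiply $c_i\le D-\xi_i$ by $\alpha-g$ and integrate. Since $\xi_i$ is centered,

$$\bar\omega c_i\le\mathbb E((\alpha-g)D)+\sqrt{v_i\operatorname{Var}g}.$$

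Consequently

$$\omega c_\tau-\beta v_\tau\le\frac\omega{\bar\omega}\,\mathbb E((\alpha-g)D)+\frac{\omega^2\operatorname{Var}g}{4\beta\bar\omega^2}.\tag{4.8}$$

Next, $c_\tau\le c_j\le1+D$ and $\mathbb E(\alpha+f-\omega)=\mathbb E(u)$, whence

$$\mathbb E((\alpha+f-\omega)c_\tau)\le c_j\mathbb E(u)\le\mathbb E(u(1+D)).\tag{4.9}$$

Combining (4.6)–(4.9) with $tD=-\log q$, we obtain

$$J\le-\mathbb EH(y)+\mathbb E(f+u)+\frac{\mathbb E(\omega^2)\operatorname{Var}g}{4\beta\bar\omega^2}.$$

By Lemma 4.1, it only remains to prove that

$$\bar\omega^{-2}\,\mathbb E(\omega^2)\operatorname{Var}g\le\mathbb E(g^2)+(\kappa-1)\mathbb E(g-rf)^2.\tag{4.10}$$

This is clear if $\omega$ is constant. Otherwise $\omega=\alpha+\gamma f$ takes its values in $[\alpha,T]$, so that

$$\operatorname{Var}\omega\le(T-\bar\omega)(\bar\omega-\alpha)\le(\kappa-1)\bar\omega^2.$$

Moreover $g=\alpha$ on $\{f>0\}$ and $\mathbb E(g)=\alpha-\bar\omega$, which gives $\operatorname{Cov}(\omega,g)=-\bar\omega\,\mathbb E(g)$. Since $f$ is an affine function of $\omega$, linear regression of $g$ on $\omega$ yields

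$$\operatorname{Var}\omega\operatorname{Var}g\le\operatorname{Cov}(\omega,g)^2+\operatorname{Var}\omega\;\mathbb E(g-rf)^2\le\bar\omega^2\bigl((\mathbb Eg)^2+(\kappa-1)\mathbb E(g-rf)^2\bigr).$$

Dividing by $\bar\omega^2$ and adding $\operatorname{Var}g$, we get (4.10). □

The assumption of Proposition 4.1 is checked with the following lemma, whose proof is deferred to Section 6.

LEMMA 4.2. (a) *If $T=t\tanh t$ and $\beta\ge\phi(t)$, then $\kappa\le6/5$.*

(b) *If $T=t^2$ and $t\le\frac34(1-b)^2$, then $\beta\ge\kappa\phi(t)$.*

PROOF OF THEOREM 1.3(a) AND (b). For (a), take $b=\min(a,b_{6/5})$. By (4.2) and Lemma 4.2(a), Proposition 4.1 applies and gives the first inequality. The second one is an immediate consequence of Lemma 5.1 below.

For (b), take $b=a$ and recall that $1-a=E/\lambda$. By Lemma 4.2(b), Proposition 4.1 applies, and $\beta V+\alpha E=\lambda\phi(-t)$ by (1.2). Since $\beta\ge\phi(t)$, we have $a\le b_1$, so that this bound equals $M_1(t)$. The tail bound follows from $\phi(-t)\le t^2/2$ and Markov's inequality with $t=x/\lambda$. □

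**5. Extremal examples.** Call $(d,\mu,\nu)$ *admissible for* $(V,E)$ if $d\in[0,1]$, $\mu\ge0$, $\nu\ge0$ and

$$(1-d)\mu=E,\qquad d^2\mu+\nu=V.$$

By (1.2), the triple $(a,\lambda,0)$ is admissible.

LEMMA 5.1. *For $t>0$ and $K\ge1$, $M_K(t)$ is the maximum of $\mu\phi(-t)+K\nu\phi(t)$ over the admissible triples.*

PROOF. Take $b$ and $\beta$ as in (4.2). For any admissible triple,

$$M_K(t)=\beta(V+2bE)=\mu\phi(-t)+\beta\mu(d-b)^2+\beta\nu\ge\mu\phi(-t)+K\nu\phi(t).$$

If $a\le b_K$, equality holds for $(a,\lambda,0)$. If $a>b_K$, then $\beta=K\phi(t)$. In that case equality holds for $d=b_K$, $\mu=E/(1-d)$ and $\nu=V-d^2\mu$. Here $\nu\ge0$, because $d<a$ and $\mu\le\lambda$. □

PROOF OF THEOREM 1.4. Let $(d,\mu,\nu)$ be admissible for $(V_0,E_0)$, and let $n>\mu+\nu$. Take i.i.d. variables $X_k=(\varepsilon_k,U_k)$. Here $\varepsilon_k$ equals $1$, $-1$ or $0$ with probabilities $\mu/n$, $\nu/n$ and $1-(\mu+\nu)/n$, and $U_k$ is uniform on $\{1,\dots,n^2\}$ and independent of $\varepsilon_k$. For each subset $I$ of $\{1,\dots,n^2\}$ with $n$ elements, let

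$$F_I(\varepsilon,U)=\mathbf 1_{\varepsilon=1}\bigl(d+(1-d)\mathbf 1_{U\in I}\bigr)-\mathbf 1_{\varepsilon=-1}.$$

The mean $p_n$ of $F_I(X_1)$ does not depend on $I$, and $np_n\to d\mu-\nu$. Let $\mathcal S$ consist of the maps $s_I$ with components

$$s_I^k=\frac{F_I-p_n}{1+|p_n|}.$$

These functions are centered and take their values in $[-1,1]$, and $V\to d^2\mu+\nu=V_0$.

We always have $F_I(X_k)\le\varepsilon_k$, with equality for all $k$ when $I$ contains $U_1,\dots,U_n$. Hence

$$Z=\frac{\varepsilon_1+\dots+\varepsilon_n-np_n}{1+|p_n|}.$$

It follows that $E\to(1-d)\mu=E_0$, that $\operatorname{Var}Z\to\mu+\nu$, and that

$$L(t)-tE\to\mu\phi(t)+\nu\phi(-t)\qquad\text{for every real }t.$$

The triple $(a,\lambda,0)$ gives (a). The maximizing triple of Lemma 5.1 for $K=1$ gives (b). □

**6. Technical tools.** It remains to prove Lemma 4.2.

PROOF OF LEMMA 4.2(a). The inequality $\tanh(t/2)\le t/2$ gives $e^{-t}\ge(2-t)/(2+t)$, that is, $\phi(-t)\ge t^2/(2+t)$.

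Next, the coefficient of $t^{2l}$ in the series of $t^{-2}\sinh^2t$ is $2^{2l+1}/(2l+2)!$, which is at most $3^{-l}$. Hence $\sinh^{-2}t\ge t^{-2}-1/3$, and so $\tanh^2t\le t^2/(1+2t^2/3)$.

Now $\alpha\ge\phi(-t)$, and $\alpha<T$ by (4.4). By the Cauchy–Schwarz inequality,

$$1<\Bigl(\frac T\alpha\Bigr)^2\le\frac{(2+t)^2}{1+2t^2/3}\le4+\frac32.$$

Thus $1<T/\alpha<2.35$, and $\kappa=\frac14(T/\alpha+2+\alpha/T)<6/5$. □

PROOF OF LEMMA 4.2(b). Here $t<1$. We use $2\phi(t)\le t^2/(1-t/3)$ and $2\phi(-t)\ge t^2(1-t/3)$. Since $\beta=\alpha/(2b)$ and $\alpha=2\phi(-t)/(2-b)$,

$$\frac{\kappa\phi(t)}\beta=\frac b4\Bigl(1+\frac{t^2}\alpha\Bigr)^2\frac{2\phi(t)}{t^2}\le\frac{b(3-b)^2}{4(1-t/3)^3}\le\frac{b(3-b)^2}{4(1-t)}.$$

Finally, $b(3-b)^2=4-(1-b)^2(4-b)\le4-3(1-b)^2\le4(1-t)$. □
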